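\documentclass[british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\begin{document}

\title{Bound and mobile pairs of hard core bosons in flat band systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hard core bosons on line graphs built from squares, with hopping $t$ on the squares and $t'$ between them. A particle added to the Wigner crystal is known to form a pair if $t'/t$ is small. On the chequerboard lattice this had been proved for $t'\lesssim0.13\,t$, and it was open whether the pair is localised. We prove that the pair band is isolated for all $t'<t/\sqrt2$, and that it is not flat. Its width is of fifth order in $t'$, and we compute the leading term exactly. For all $t'$ in this range, with at most finitely many exceptions, the band is absolutely continuous and the pair leaves every finite region. For $n\geq2$ added particles we prove that the pair states are separated from the rest of the spectrum if $t'<t/(2\sqrt n)$. The power of $n$ is optimal. An analogous bound holds on every line graph of edge-disjoint squares.
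\end{abstract}

\section{Introduction}

If the lowest band of a lattice is flat, the low energy behaviour of bosons is decided by their interaction. Line graphs of bipartite graphs are the standard examples \cite{Mielke91}. Repulsive bosons on such a lattice can avoid each other at no cost up to a critical density, where they form a Wigner crystal \cite{Huber,Motruk}. The same states occur as localised magnons in frustrated magnets \cite{Schulenburg}. Above the critical density, bound pairs have been found in several one-dimensional models \cite{Takayoshi,Tovmasyan,Phillips} and proposed for the chequerboard lattice \cite{Pudleiner,Drescher}.

The first general proof of pair formation is due to Mielke \cite{Mielke18}. He considered line graphs of edge-disjoint squares, with hopping $t$ on the squares and $t'\leq t$ between them. He showed that one added particle gives rise to an isolated band with one state per square. On the chequerboard lattice his Gerschgorin argument needs $t'<0.035\,t$. Fronk and Mielke \cite{Fronk} completed the proof that these states are dominated by a pair and raised the bound to about $0.13\,t$. To our knowledge this is the best published result. Both theorems concern a single added particle.

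On the chequerboard chain the pair cannot move, because each square has its own reflection symmetry \cite{Drescher}. Some two-dimensional lattices share this property \cite{Fronk}, but the chequerboard lattice does not. Variational and numerical results suggested that the pair is localised there too \cite{Pudleiner,Drescher}, and the question was left open in \cite{Mielke18}.

In this paper we prove three results.
\begin{enumerate}
\item On the chequerboard lattice, with open or periodic boundaries, the pair band is isolated and its states are dominated by a pair for all $t'<t/\sqrt2$.
\item The pair on this lattice is not localised. It has a nearest neighbour hopping $-Jt'^5/t^4$ with an explicit $J>0$, and its band is dispersive for all but at most finitely many $t'<t/\sqrt2$.
\item Pair formation holds for any number $n$ of added particles, up to one per square, on the whole class of graphs treated in \cite{Mielke18,Fronk}. The pair states are isolated for $t'/t$ up to order $n^{-1/2}$, and this order cannot be improved.
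\end{enumerate}
We do not reach the homogeneous case $t'=t$.

Section 2 explains the ideas for the chequerboard lattice, and Sect.~3 defines the model. Section 4 deals with the lower part of the spectrum and Sect.~5 with the eigenstates, including the motion of the pair. Section 6 discusses what remains open.

\section{An example: the chequerboard lattice}

Colour the faces of the square lattice black and white and turn the lattice by $45^\circ$. The black squares can then be labelled by $\mathbb Z^2$. Each touches four others, at its right, top, left and bottom corner. The bosons sit on the edges and hop between edges with a common end. The amplitude is $t$ if both edges belong to the same black square and $t'$ otherwise.

A state with alternating signs on the edges of a square has energy $-2t$, and destructive interference prevents the particle from leaving. In the Wigner crystal every black square carries such a particle. An added particle has to share a square, which at $t'=0$ costs at least $(4-2\sqrt2)t$ relative to the flat band. The next level, two pairs and an empty square, costs twice as much.

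A hop out of the pair into the crystal leads to a state of much higher energy. The usual norm estimates do not see this. We shall use an inequality that charges most of the cost of such a hop to the high energy state.

The pair is even under the reflections of its square in the two diagonals, whereas the particle of the crystal is odd. If the pair is to move, both parities must change on two squares. Each of these squares must therefore take part in a horizontal and in a vertical hop. On the chain this is impossible. In the plane it first happens in fifth order, when a particle runs around a white square. A similar selection rule is known to suppress the motion of a triplet in the Shastry--Sutherland model \cite{Miyahara}.

\section{Definition of the model and basic properties}

\subsection{The class of lattices}

Let $G$ be a finite simple graph whose edge set is a disjoint union of cycles of length 4. Let $F$ be the set of these cycles, called $F_1(G)$ in \cite{Mielke18}, and let $M=|F|$. From now on, a cycle is an element of $F$. We need neither planarity nor bipartiteness. Let $q\geq2$ be an upper bound for the number of cycles through a vertex.

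Two cycles are neighbours if they share a vertex. We say that $G$ is \emph{of chequerboard type} if
\begin{itemize}
\item $q=2$ and two cycles share at most one vertex,
\item no three cycles are mutual neighbours, and
\item two cycles have at most two common neighbours.
\end{itemize}
Any finite set of black squares of the chequerboard lattice is of this type, in particular the chain. So is the torus of $L\times L$ black squares with $L\geq4$.

\subsection{The Hamiltonian}

The lattice sites are the edges $e$ of $G$. Let $b_e$ be the annihilation operator of a hard core boson, so that $b_e^2=(b_e^\dagger)^2=0$. The Hamiltonian is $H=\sum_{e\neq e'}t_{ee'}b_e^\dagger b_{e'}$. Here $t_{ee'}=t$ for adjacent edges of one cycle, $t_{ee'}=t'$ for adjacent edges of different cycles, and $t_{ee'}=0$ otherwise. We put
\[
\lambda=t'/t\in[0,1],\qquad\kappa=(q-1)\lambda,\qquad\omega=4-2\sqrt2=1.1715\ldots
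\]

For a vertex $x$ of a cycle $C$ let $a_{Cx}=b_e+b_{e'}$, where $e,e'$ are the two edges of $C$ at $x$. With $N$ particles, we work with
\begin{equation}
K=H/t+2N=K_0+\lambda V,
\end{equation}
where
\[
K_0=\sum_Ch_C,\qquad h_C=\sum_{x\in C}a_{Cx}^\dagger a_{Cx},\qquad
V=\sum_x\ \sum_{C\neq C',\ x\in C\cap C'}a_{Cx}^\dagger a_{C'x}.
\]
At each vertex we have $0\leq\|\sum_Ca_{Cx}\psi\|^2\leq q\sum_C\|a_{Cx}\psi\|^2$. Therefore
\begin{equation}
-K_0\leq V\leq(q-1)K_0.\label{eq:form}
\end{equation}

\subsection{Basic properties}

Consider a single cycle and drop the index $C$. We number its edges and vertices modulo 4 so that $a_x=b_x+b_{x+1}$. An empty cycle has $h=0$. The one particle eigenstates of $h$ are
\begin{align*}
v&=\tfrac12(|1\rangle-|2\rangle+|3\rangle-|4\rangle),&X&=\tfrac12(|1\rangle+|2\rangle-|3\rangle-|4\rangle),\\
S&=\tfrac12(|1\rangle+|2\rangle+|3\rangle+|4\rangle),&Y&=\tfrac12(-|1\rangle+|2\rangle+|3\rangle-|4\rangle),
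\end{align*}
with energy 0 for $v$, 2 for $X$ and $Y$, and 4 for $S$. With two particles, the pair
\[
p=\tfrac12(|13\rangle+|24\rangle)-\tfrac1{2\sqrt2}(|12\rangle+|23\rangle+|34\rangle+|14\rangle)
\]
has energy $\omega$. The state $\bar p$ with a plus sign between the two brackets has energy $8-\omega$. The remaining states
\begin{align*}
d&=\tfrac1{\sqrt2}(|13\rangle-|24\rangle),&f&=\tfrac12(|12\rangle-|23\rangle+|34\rangle-|14\rangle),\\
g_1&=\tfrac1{\sqrt2}(|12\rangle-|34\rangle),&g_2&=\tfrac1{\sqrt2}(|23\rangle-|14\rangle)
\end{align*}
have energy 4. With three particles $h\geq4$, and with four $h=8$.

We have $a_xv=0$ for all $x$. Put $r=\sqrt2-1$. Then
\begin{equation}
\begin{aligned}
a_1p&=-\tfrac12(rS+X),&a_1\bar p&=\tfrac12(r^{-1}S-X),&a_1f&=X,\\
a_1g_1&=\tfrac1{\sqrt2}(S+X),&a_1d&=\tfrac1{\sqrt2}(v+Y),&a_1g_2&=\tfrac1{\sqrt2}(v+Y).
\end{aligned}\label{eq:a1}
\end{equation}
The vectors $u_x=a_x^\dagger v$ are $u_{1,3}=(d\pm g_2)/\sqrt2$ and $u_{2,4}=(d\pm g_1)/\sqrt2$. They are normalised eigenstates of $h$ with energy 4, and $\langle u_x,u_{x+1}\rangle=\frac12$.

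Let $\Pi_*$ project onto the span of $X,Y,S$. On the two particle space we define
\begin{equation}
h_*=\sum_xa_x^\dagger\Pi_*a_x=h-\sum_x|u_x\rangle\langle u_x|.
\end{equation}
Its eigenvalues on $p,\bar p,d,f,g_1,g_2$ are $\omega,\,8-\omega,\,2,\,4,\,3,\,3$.

\begin{description}
\item[Lemma 1.] (a) On the three particle space, $h-a_x^\dagger a_x\geq4-\sqrt2$.

(b) Let $0<c\leq\frac34\alpha$. Suppose that three of the numbers $c_x$ are at least $\alpha$ and the fourth is at least $c$. Then, on the two particle space,
\[
\sum_xc_x\,a_x^\dagger\Pi_*a_x\geq\omega\,\mu(c,\alpha),\qquad\mu(c,\alpha)=\frac4{1/c+3/\alpha}.
\]

\item[Proof.] (a) Label the states by the empty site. Then $a_x^\dagger a_x$ is 2 minus the Laplacian of the bond $\{x,x+1\}$. A sum of three such terms is 6 minus the Laplacian of a path with four sites, whose largest eigenvalue is $2+\sqrt2$.

(b) By rotation, scaling and monotonicity we may take $c_2=c_3=c_4=\alpha=1$ and $c_1=c=1-\theta$, with $\frac14\leq\theta<1$. Put $B=\Pi_*a_1$ and
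\[
z=\omega\mu(c,1)=\frac{4\omega(1-\theta)}{4-3\theta}\leq\frac{12\omega}{13}<1.09.
\]
The claim is $h_*-z\geq\theta B^\dagger B$. This is equivalent to $\|B(h_*-z)^{-1}B^\dagger\|\leq1/\theta$. The last operator is a sum of six terms of rank one, which we read off from \eqref{eq:a1}.

The terms from $d$ and $g_2$ act on $Y$ and add up to $\frac12[(2-z)^{-1}+(3-z)^{-1}]<1$. The other four act on the span of $S$ and $X$. The terms from $p$ and $\bar p$ have orthogonal ranges, and their norms are
\[
\frac{\omega}{4(\omega-z)}=\frac1\theta-\frac34\qquad\text{and}\qquad\frac{8-\omega}{4(8-\omega-z)}\leq\frac{\omega}{4(\omega-z)}.
\]
The terms from $f$ and $g_1$ are projectors onto two lines at an angle $\pi/4$, multiplied by $y_1=(4-z)^{-1}<0.344$ and $y_2=(3-z)^{-1}<0.524$. Their sum has the norm $\frac12\bigl(y_1+y_2+\sqrt{y_1^2+y_2^2}\bigr)<\frac34$. The total is thus at most $1/\theta$. \hfill$\square$
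\end{description}

Now let $N=M+n$ with $1\leq n\leq M$. Let $\Omega$ be the span of the product states with $n$ cycles in the state $p$ and all others in the state $v$. Its dimension is $\binom Mn$. Let $P$ be the projector onto $\Omega$, let $Q=1-P$, and let $N_C$ be the particle number on $C$.

The operator $h_C-\omega(N_C-1)$ vanishes on $v$ and $p$ and is at least $\omega$ on their complement. Moreover, $a_xv=0$, and $a_xp$ is a one particle state orthogonal to $v$, so that $PVP=0$. Hence
\begin{equation}
PKP=n\omega P,\qquad QK_0Q\geq(n+1)\omega Q.\label{eq:basic}
\end{equation}

\section{Lower part of the spectrum}

The bound $K\geq(1-\lambda)K_0$ from \eqref{eq:form} loses a term of first order in $\lambda$. It separates the pair states only for $\lambda<1/(n+1)$. The following theorem goes beyond this.

\begin{description}
\item[Theorem 1.] Let $N=M+n$ and assume one of the following.

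(a) $G$ is of chequerboard type, $n=1$ and $\lambda<1/\sqrt2$. Put $\Delta=\omega(1-\sqrt2\lambda)$.

(b) $G$ is any graph of the class, $2\leq n\leq M$ and $\kappa<1/(2\sqrt n)$. Put $\Delta=\frac23\omega(1-4n\kappa^2)$.

Then $QKQ\geq(n\omega+\Delta)Q$. Consequently, $H$ has exactly $\binom Mn$ eigenvalues at or below $(n\omega-2N)t$, counted with multiplicity. All others are at least $(n\omega-2N+\Delta)t$.
\end{description}

The statement on the eigenvalues follows from the inequality, \eqref{eq:basic} and the min-max principle. The bound $\Delta$ does not depend on the size of the lattice.

The power of $n$ in (b) is optimal. To see this, take a large chequerboard torus and a star, that is, a cycle together with its four neighbours. Let $\phi$ have $p$ on the centre and $v$ on the neighbours. Then $\|V\phi\|^2=\omega$, $\langle V\phi,K_0V\phi\rangle\leq8\omega$ and $\langle V\phi,V^2\phi\rangle=0$. After normalisation, the state $\phi-\frac\lambda8V\phi$ therefore has energy at most $\omega(1-\lambda^2/9)$.

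Place $n+1$ such stars and one empty cycle on a sublattice of spacing 4, with $v$ everywhere else. No hop connects two stars, so different placements are orthogonal and $K$ has no matrix elements between them. The number of placements grows like $M^{n+2}$. Their energy is below $n\omega$ if $\lambda>3/\sqrt{n+1}$. For such $\lambda$ the conclusion of the theorem fails on large tori.

\subsection{A weighted inequality}

We split the state space of a cycle into six \emph{types} $0,v,*,2,3,4$. A number denotes the subspace with that many particles, and the one particle space is divided into the multiples of $v$ and the range of $\Pi_*$. A \emph{configuration} $\sigma$ assigns a type to each cycle, and $P_\sigma$ is the corresponding projector. A \emph{contact} is a vertex $x$ together with two different cycles $C,C'$ through it.

For each configuration $\tau$ with $N-1$ particles and each contact, choose a weight $w<1$ for $C$ and a weight $w'<1$ for $C'$ such that
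\begin{equation}
(1-w)(1-w')=\kappa^2.\label{eq:ww}
\end{equation}
A cycle $C$ has at most $q-1$ contacts at $x$. Supplement its weights by ones to obtain $q-1$ numbers, and let $\bar w_\tau(C,x)$ be their mean.

\begin{description}
\item[Lemma 2.] $\displaystyle K\geq\sum_\tau\sum_C\sum_{x\in C}\bar w_\tau(C,x)\,a_{Cx}^\dagger P_\tau a_{Cx}$.

\item[Proof.] For fixed $\tau$ and $x$ put $\phi_C=P_\tau a_{Cx}\psi$. Then $\langle\psi,K\psi\rangle$ is the sum over $\tau$ and $x$ of
\[
\sum_C\|\phi_C\|^2+\lambda\sum_{C\neq C'}\langle\phi_C,\phi_{C'}\rangle.
\]
For each contact, \eqref{eq:ww} gives
\[
2\lambda|\langle\phi_C,\phi_{C'}\rangle|\leq\frac{(1-w)\|\phi_C\|^2+(1-w')\|\phi_{C'}\|^2}{q-1}.
\]
Summing over the contacts proves the claim. \hfill$\square$
\end{description}

This is the idea of the Schur test, with weights that depend on the configuration. Each term on the right hand side conserves all $N_C$ and vanishes if $C$ is in the state $v$. It therefore commutes with every $P_\sigma$. On the range of $P_\sigma$ the right hand side is a sum $\sum_CT_C$ of operators on single cycles. For the types $0$ and $v$ we have $T_C=0$, and otherwise
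\begin{equation}
\begin{aligned}
T_C&=\sum_xc_x\,a_x^\dagger a_x&&\text{for the types }*,3,4,\\
T_C&=\sum_x\bigl(c_x\,a_x^\dagger\Pi_*a_x+c_x'\,|u_x\rangle\langle u_x|\bigr)&&\text{for type }2.
\end{aligned}\label{eq:T}
\end{equation}
The coefficients are the numbers $\bar w_\tau(C,x)$, where $\tau$ arises from $\sigma$ by removing a particle from $C$. For type 2, the type of $C$ in $\tau$ is $*$ in the case of $c_x$ and $v$ in the case of $c_x'$.

Since $P$ commutes with each $P_\sigma$, it remains to bound $\sum_CT_C$ on $\Omega^\perp$ for one configuration at a time.

\subsection{Proof of Theorem 1(a)}

We show that
\begin{equation}
QKQ\geq\omega Q\qquad\text{for }\lambda=1/\sqrt2.\label{eq:endpoint}
\end{equation}
This suffices. Indeed, for smaller $\lambda$ we write $K=(1-\sqrt2\lambda)K_0+\sqrt2\lambda\,K|_{\lambda=1/\sqrt2}$ and use \eqref{eq:basic}.

Let $\lambda=\kappa=1/\sqrt2$ and $\varepsilon=1-1/\sqrt2$, so that $\omega=4\varepsilon$. We take the following weights.
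\begin{center}
\begin{tabular}{lll}
configuration $\tau$&types of $(C,C')$ in $\tau$&$(w,w')$\\\hline
exactly one cycle of type $*$&$(*,v)$&$(\frac23,-\frac12)$\\[2pt]
exactly one cycle of type $*$&$(*,2)$&$(\frac12,0)$\\[2pt]
one $0$, one $2$, all others $v$&$(0,2)$, $(0,v)$, $(2,v)$&$(\frac12,0)$
\end{tabular}
\end{center}
Every contact not covered by the table gets $(\varepsilon,\varepsilon)$. All these choices satisfy \eqref{eq:ww}.

Fix $\sigma$ and let $\nu$ be the number of its cycles of type $*$. We first collect bounds that hold for every $\sigma$.
\begin{itemize}
\item Type $*$. All $c_x\geq\varepsilon$, so $T_C\geq2\varepsilon$.
\item Type 2. All $c_x\geq\varepsilon$. If $\nu\neq1$, all $c_x'\geq0$ and $T_C\geq\varepsilon h_*\geq\varepsilon\omega$. If $\nu=1$, then $c_x'\geq\varepsilon$ except at one vertex at most, where $c_x'=-\frac12$. As $u_x$ is an eigenvector of $h$,
\[
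T_C\geq\varepsilon h-(\varepsilon+\tfrac12)|u_x\rangle\langle u_x|\geq\min(\varepsilon\omega,\,3\varepsilon-\tfrac12)=\varepsilon\omega.
\]
\item Type 3. At most one $c_x$ vanishes and the others are at least $\varepsilon$. Lemma 1(a) gives $T_C\geq(4-\sqrt2)\varepsilon>2\varepsilon$.
\item Type 4. All $c_x\geq\varepsilon$, so $T_C\geq8\varepsilon$.
\end{itemize}
In particular, every $T_C$ is non-negative. We must show that their sum is at least $\omega=4\varepsilon$.

\paragraph{The case $\nu\geq2$.} Two cycles of type $*$ already contribute $4\varepsilon$.

\paragraph{The case $\nu=1$.} Suppose that there is a cycle of type 3 or 4, or that there are two of type 2. These contribute more than $2\varepsilon$, and the cycle of type $*$ contributes another $2\varepsilon$. Otherwise $\sigma$ has one $*$, one $2$, and $v$ elsewhere. The last row of the table then gives $c_x\geq\frac12$ on the cycle of type $*$. The sum is at least $1+\varepsilon\omega>\omega$.

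\paragraph{The case $\nu=0$ with a cycle of type 3 or 4.} Suppose that $\sigma$ has one $3$, one $0$, and $v$ elsewhere. The cycle of type 3 then has $c_x\geq\frac12$ at three vertices, and Lemma 1(a) gives $T_C\geq\frac12(4-\sqrt2)>\omega$. In all other such configurations the cycle of type 3 or 4 has $c_x\geq\varepsilon$ at every vertex, so $T_C\geq4\varepsilon$.

\paragraph{The remaining case.} Now $\sigma$ has $m\geq1$ cycles of type 2, $m-1$ empty cycles, and $v$ elsewhere. On a cycle of type 2 we have $c_x'\geq0$. The coefficient $c_x$ is $\frac23$, $\frac12$ or $\varepsilon$ if the neighbour at $x$ has type $v$, $2$ or $0$, respectively. It is 1 if there is no neighbour. We apply Lemma 1(b) with the values
\[
\mu(\varepsilon,\tfrac23)=\frac{8}{13+2\sqrt2}>\frac12,\qquad
\mu(\varepsilon,\tfrac12)=\frac4{8+\sqrt2}>0.42,\qquad
\mu(\tfrac12,\tfrac23)=\frac8{13}.
\]
\begin{itemize}
\item $m\geq4$. The sum is at least $4\varepsilon\omega>\omega$.
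\item $m=3$. The two empty cycles have at most two common neighbours. Hence some cycle of type 2 touches at most one of them. The sum is at least $(0.42+2\varepsilon)\omega>\omega$.
\item $m=2$. If the two cycles of type 2 are not neighbours, each contributes at least $\omega\mu(\varepsilon,\frac23)>\omega/2$. If they are neighbours, one of them does not touch the empty cycle. The sum is then at least $(\frac8{13}+0.42)\omega>\omega$.
\item $m=1$. Here $T_C\geq\frac23h_*$. A vector in $\Omega^\perp$ is orthogonal to $p$ on $C$, and on such vectors $\frac23h_*\geq\frac43>\omega$.
\end{itemize}
This proves \eqref{eq:endpoint}. \hfill$\square$

\subsection{Proof of Theorem 1(b)}\label{sec:b}

The hypothesis implies $\kappa^2\leq\frac18$, which is all we use until the last step. The case $\kappa=0$ follows from \eqref{eq:basic}, so let $\kappa>0$. Put
\[
\alpha=1-\tfrac83\kappa^2,\qquad\beta=\tfrac58,\qquad\eta=1-\kappa.
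\]
Then $\beta\leq\eta\leq\alpha$, $\alpha\geq\frac23$ and $\alpha-\eta\leq\frac3{32}$. If exactly one of the two cycles of a contact has type $*$ in $\tau$, it gets the weight $\alpha$ and the other gets $\beta$. All other contacts get $(\eta,\eta)$. Condition \eqref{eq:ww} holds, and all coefficients in \eqref{eq:T} are at least $\beta$.

Fix $\sigma$, and call $T_C-\alpha\omega(N_C-1)$ the surplus of $C$. The surpluses add up to $\sum_CT_C-\alpha\omega n$.

Let $C$ have type 2, and let $\ell_C$ be the number of its contacts with cycles of type $*$. Then $c_x\geq\max\{\eta,\ \alpha-\ell_C(\alpha-\eta)/(q-1)\}$. With $\Pi_p=|p\rangle\langle p|$ we have $h_*\geq\omega+(2-\omega)(1-\Pi_p)$. The surplus of $C$ is therefore at least
\[
-\frac{3\omega}{32}\,\frac{\ell_C}{q-1}+\eta(2-\omega)(1-\Pi_p).
\]
We transfer the negative term to the cycles of type $*$ that cause it. Each of them has at most $4(q-1)$ contacts and thus pays at most $\frac38\omega$. After this transfer the surpluses have the following lower bounds.
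\begin{equation}
\begin{array}{c|c|c|c|c|c}
v&0&*&2&3&4\\\hline
0&\tfrac23\omega&\tfrac54-\tfrac38\omega>\tfrac23\omega&\tfrac12(1-\Pi_p)&\tfrac52-2\omega>0.15&5-3\omega>\tfrac23\omega
\end{array}\label{eq:surplus}
\end{equation}
All of them are non-negative. If $\sigma$ contains one of the types $0$, $*$, $4$, the total surplus is at least $\frac23\omega$.

Otherwise $\sigma$ contains no $*$, and all coefficients are at least $\eta$. A cycle of type 3 then has a surplus of at least
\[
4\eta-2\alpha\omega=4-2\omega-4\kappa+\tfrac{16}3\omega\kappa^2\geq4-2\omega-\frac3{4\omega}>1.
\]
A cycle of type 2 has
\[
T_C\geq\alpha h_*+\eta\sum_x|u_x\rangle\langle u_x|\geq\alpha\omega\Pi_p+4\eta(1-\Pi_p),
\]
so its surplus is at least $1-\Pi_p$. On $\Omega^\perp$ the total surplus is thus at least $1>\frac23\omega$.

In all cases we obtain $QKQ\geq(\alpha\omega n+\frac23\omega)Q=(n\omega+\Delta)Q$. \hfill$\square$

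\section{Eigenstates}

We first show that the low lying states consist of pairs. Let $N_{\rm exc}$ be the operator that counts the cycles which are neither in the state $v$ nor in the state $p$.

\begin{description}
\item[Theorem 2.] (a) Under the assumptions of Theorem 1, every eigenstate $\psi$ of $K$ with eigenvalue $E\leq n\omega$ obeys
\[
\|Q\psi\|^2\leq\frac{n\omega-E}{n\omega-E+\Delta}\,\|P\psi\|^2<\|P\psi\|^2.
\]

(b) Let $G$ be any graph of the class, $\kappa^2\leq\frac18$ and $1\leq n\leq M$. Every normalised ground state with $M+n$ particles obeys $\langle N_{\rm exc}\rangle\leq21\kappa^2n$.

\item[Proof.] (a) From $(K-E)P\psi=-(K-E)Q\psi$ we get
\[
\langle Q\psi,(K-E)Q\psi\rangle=\langle P\psi,(K-E)P\psi\rangle.
\]
The left hand side is at least $(n\omega+\Delta-E)\|Q\psi\|^2$. The right hand side is $(n\omega-E)\|P\psi\|^2$.

(b) By \eqref{eq:surplus}, $K\geq\alpha\omega n+0.15\,N_{\rm exc}$. The ground state energy is at most $n\omega$, so $\langle N_{\rm exc}\rangle\leq\frac83\omega\kappa^2n/0.15\leq21\kappa^2n$. \hfill$\square$
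\end{description}

In part (b) the condition on $t'$ does not depend on $n$. For small fixed $t'$, most of the added particles are therefore bound in pairs at every density between $\frac14$ and $\frac12$.

To decide whether a pair moves, we pass to the infinite chequerboard lattice with one added particle. The Hilbert space $\mathcal H$ has an orthonormal basis of products of eigenstates of $h$, in which all but finitely many factors are $v$ and $\sum_j(N_j-1)=1$. The operator $K_0\geq\omega$ is diagonal in this basis. As $a_xv=0$, the operator $V$ maps each basis vector to a finite linear combination of basis vectors. By \eqref{eq:form} with $q=2$, the form sum $K=K_0+\lambda V$ is self-adjoint for $\lambda<1$. It commutes with the translations and decomposes into operators $K(k)$, with $k\in[-\pi,\pi]^2$.

\begin{description}
\item[Theorem 3.] Consider the infinite chequerboard lattice with one added particle. Let $0\leq\lambda<1/\sqrt2$ and $\Delta=\omega(1-\sqrt2\lambda)$.

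(a) Below $\omega+\Delta$, the spectrum of $K(k)$ consists of one simple eigenvalue $E(k,\lambda)\leq\omega$. It is real analytic in $(k,\lambda)$.

(b) There are constants $E_2,E_4$ such that, uniformly in $k$,
\begin{equation}
E(k,\lambda)=\omega+E_2\lambda^2+E_4\lambda^4-2J\lambda^5(\cos k_1+\cos k_2)+O(\lambda^6).\label{eq:disp}
\end{equation}
With $R_m=(m-\omega)^{-1}$ and $r=\sqrt2-1$,
\begin{equation}
J=\tfrac18R_6^3(R_6+rR_8)+\tfrac1{32}\bigl(R_6^2R_8^2+2rR_6R_8R_{10}^2+r^2R_8^2R_{12}^2\bigr)\approx3.37\cdot10^{-4}.\label{eq:J}
\end{equation}

(c) For all $\lambda\in(0,1/\sqrt2)$ with at most finitely many exceptions, the spectrum of $K$ below $\omega+\Delta$ is purely absolutely continuous. In particular, this holds for all small $\lambda>0$. The pair band then contains no normalisable eigenstate. For any state in the band and any finite set of cycles, the probability that the crystal is intact outside this set tends to zero at large times.
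\end{description}

The proof of Theorem 2(a) applies to each $K(k)$, so the moving object is indeed a pair. To leading order the band width is $8J\lambda^5\approx2.7\cdot10^{-3}\lambda^5$. This small value may explain why the pair appeared localised in variational calculations.

\subsection{Proof of Theorem 3}

\paragraph{The band.} A translation by $j$ changes the dipole moment $\sum_ii\,(N_i-1)\in\mathbb Z^2$ by $j$. Hence $\mathcal H=\ell^2(\mathbb Z^2)\otimes\mathcal H_0$, where $\mathcal H_0$ is the subspace with dipole moment zero. Let $\psi_j$ be the state with $p$ on the cycle $j$ and $v$ elsewhere. These states span $\Omega=\ell^2(\mathbb Z^2)\otimes\psi_0$.

Write $V=\sum_\delta V_\delta$, where $V_\delta$ contains the hops along the unit vector $\delta$. Each $V_\delta$ is the tensor product of a shift by $\delta$ and an operator $W_\delta$ on $\mathcal H_0$. Thus
\[
K(k)=K_0+\lambda V(k),\qquad V(k)=\sum_\delta e^{-ik\cdot\delta}W_\delta.
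\]
The Schwarz inequality gives $|\langle\phi,V_\delta\psi\rangle|\leq\|K_0^{1/2}\phi\|\,\|K_0^{1/2}\psi\|$. So $Z(k)=K_0^{-1/2}V(k)K_0^{-1/2}$ is a trigonometric polynomial with bounded coefficients. By \eqref{eq:form}, $\|Z(k)\|\leq1$ for real $k$. The identity
\[
K(k)-z=K_0^{1/2}\bigl(1+\lambda Z(k)-zK_0^{-1}\bigr)K_0^{1/2}
\]
shows that the resolvent is jointly analytic in $(k,\lambda,z)$. An isolated simple eigenvalue is therefore analytic in $(k,\lambda)$ \cite[Ch.~VII]{Kato}.

The proof of Theorem 1(a) applies unchanged to finite linear combinations of basis vectors, and these form a core for the quadratic form. Hence $K(k)\geq\omega+\Delta$ on $\psi_0^\perp$ for almost every $k$, and by continuity of $Z$ for every $k$. Together with $\langle\psi_0,K(k)\psi_0\rangle=\omega$, this proves (a).

The lowest eigenvalue remains simple and isolated at $\lambda=1/\sqrt2$. There $K(k)\geq\omega$ on $\psi_0^\perp$ by \eqref{eq:endpoint}, while $V(k)\psi_0\neq0$ forces the bottom of the spectrum strictly below $\omega$. So $E(k,\lambda)$ is analytic in $\lambda$ on a neighbourhood of the closed interval $[0,1/\sqrt2]$.

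\paragraph{The expansion.} For $E\leq\omega$ let $\mathcal R=Q(E-K_0)^{-1}Q$. By \eqref{eq:basic}, $\|K_0^{1/2}\mathcal RK_0^{1/2}\|\leq2$. Eliminating the component in $\psi_0^\perp$ from the eigenvalue equation gives, for $\lambda<\frac12$,
\begin{equation}
E=\omega+\sum_{m\geq2}\lambda^m\sum_je^{-ik\cdot j}A_m(j,E),\qquad A_m(j,E)=\langle\psi_j,V(\mathcal RV)^{m-1}\psi_0\rangle.\label{eq:BW}
\end{equation}
The coefficient of $\lambda^m$ is bounded by $2^{m-1}\omega$, uniformly in $k$. Each hop changes the dipole moment by a unit vector, so $A_m(j,E)=0$ unless $m+j_1+j_2$ is even. We shall show that
\begin{equation}
\begin{aligned}
A_m(j,E)&=0&&\text{for }j\neq0,\ m\leq4,\\
A_5(j,E)&=0&&\text{for }|j|\neq1,\\
A_5(j,\omega)&=-J&&\text{for }|j|=1.
\end{aligned}\label{eq:A}
\end{equation}
Given this, \eqref{eq:BW} reads
\[
E=\omega+\lambda^2A_2(0,E)+\lambda^4A_4(0,E)-2J\lambda^5(\cos k_1+\cos k_2)+O(\lambda^6).
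\]
The functions $A_m(j,E)$ are analytic near $E=\omega$, and iteration yields \eqref{eq:disp}.

\paragraph{Selection rules.} On each cycle, let the vertices $1,2,3,4$ be the right, top, left and bottom corner. Write $C\to D$ for the term of $V$ that moves a particle from $C$ to $D$. We expand $A_m(j,E)$, $j\neq0$, into sequences of $m$ hops. Let $C$ be the cycle at 0 and $C'$ the cycle at $j$. A sequence with a non-zero contribution obeys two rules.

(i) If a cycle starts in $v$, the first hop involving it enters it. If a cycle ends in $v$, the last hop involving it leaves it. Both statements follow from $a_xv=0$.

(ii) Each of $C$ and $C'$ is involved in a horizontal and in a vertical hop. To see this, let $\rho$ exchange the edges $1\leftrightarrow2$ and $3\leftrightarrow4$ of a single cycle, as in \cite{Drescher}. It commutes with $K_0$, with $\mathcal R$, and with all hops except the vertical ones involving that cycle. Since $\rho p=p$ and $\rho v=-v$, a vertical hop is needed to turn one state into the other. The second diagonal gives the horizontal hop.

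The particle numbers of $C$ and $C'$ change by one. Each is thus involved in an odd number of hops, and by (ii) in at least three. If $C$ and $C'$ are not neighbours, this requires $m\geq6$. If they are neighbours, $m$ is odd. The case $m=3$ is excluded, since all three hops would have to join $C$ and $C'$. This proves the first two lines of \eqref{eq:A}.

The rotations and reflections of the lattice leave $K_0$ and $V$ invariant. Those that map $v$ to $-v$ can be combined with a factor $(-1)^{N_i}$ on each cycle, after which they fix both $v$ and $p$. It therefore suffices to treat $j=(1,0)$.

\paragraph{The sequences of five hops.} The hops carry one net particle from $C$ to $C'$. As a collection, they split into a self-avoiding path from $C$ to $C'$ and closed loops. The possible lengths are $5$, $3+2$, $1+4$ and $1+2+2$. Rule (ii) excludes the first.

In the case $1+2+2$, rule (ii) requires one vertical loop at $C$ and one at $C'$. Rule (i) then fixes the order
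\[
C\to D,\quad D\to C,\quad C\to C',\quad C'\to D',\quad D'\to C',
\]
where $D$ and $D'$ are vertical neighbours of $C$ and $C'$. Summed over the two choices of $D$, the first two hops act on $C$ as
\[
a_2^\dagger(E-4-h)^{-1}a_2+a_4^\dagger(E-4-h)^{-1}a_4.
\]
This operator commutes with $\rho$, and the only later hop involving $C$ is horizontal. These sequences therefore cancel.

In the cases $3+2$ and $1+4$, rule (ii) forces the hops to run around one of the two white squares next to both $C$ and $C'$. By reflection, the two squares contribute equally. We take the upper one, with $D$ above $C$ and $D'$ above $C'$. There are two collections of hops.

The first consists of $C\to D\to D'\to C'$, $C\to C'$ and $C'\to C$. By (i), the first three hops occur in this order. Also by (i), $C'\to C$ comes after some hop into $C'$ and before some hop out of $C$. This leaves two sequences:
\begin{align*}
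\text{I:}&\quad C\to C',\quad C'\to C,\quad C\to D,\quad D\to D',\quad D'\to C';\\
\text{II:}&\quad C\to D,\quad D\to D',\quad D'\to C',\quad C'\to C,\quad C\to C'.
\end{align*}
The second collection consists of $C'\to D'\to D\to C$ and two copies of $C\to C'$. Here (i) allows only
\[
\text{III:}\quad C\to C',\quad C'\to D',\quad D'\to D,\quad D\to C,\quad C\to C'.
\]

\paragraph{The amplitudes.} The explicit states of Sect.~3.3 give
\begin{gather*}
a_1p=-\tfrac12(rS+X),\qquad a_2p=-\tfrac12(rS+Y),\qquad a_3p=-\tfrac12(rS-X),\\
a_1u_1=v+Y,\qquad a_3u_3=v-Y,\\
a_1u_2=a_2u_1=\tfrac12(v+S+X+Y),\qquad a_3u_2=a_2u_3=\tfrac12(v-S+X-Y).
\end{gather*}
Label the states $X$ and $S$ by their energies, $\chi_2=X$ and $\chi_4=S$, and put $\gamma_2=1$, $\gamma_4=r$.

In each sequence, $D$ and $D'$ are entered and left at adjacent corners. Each has energy 4 in between and contributes a factor $\langle u_x,u_{x\pm1}\rangle=\frac12$. Whenever $C$ or $C'$ is doubly occupied at an intermediate stage, it has either just left $v$ or is about to enter it. Its state is then some $u_x$, of energy 4. The table lists the factors from $C$ and $C'$ and the values of $K_0$ after the first four hops. The indices $i,l$ are summed over $\{2,4\}$.
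\[
\begin{array}{c|c|c|c}
&\text{factor from }C&\text{factor from }C'&\text{energies}\\\hline
\text{I}&\langle a_1u_2,\chi_i\rangle\langle\chi_i,a_1p\rangle=-\frac{\gamma_i}4&\langle a_2p,a_3u_3\rangle=\frac12&i+4,\ 6,\ 6,\ 6\\[3pt]
\text{II}&\langle a_1u_1,a_2p\rangle=-\frac12&\langle a_3p,\chi_l\rangle\langle\chi_l,a_3u_2\rangle=\frac{\gamma_l}4&6,\ 6,\ 6,\ l+4\\[3pt]
\text{III}&\langle a_2u_1,\chi_i\rangle\langle\chi_i,a_1p\rangle=-\frac{\gamma_i}4&\langle a_3p,\chi_l\rangle\langle\chi_l,a_2u_3\rangle=\frac{\gamma_l}4&\begin{matrix}i+4,\ i+l+4,\\ i+l+4,\ l+4\end{matrix}
\end{array}
\]
The two factors without an index arise from the intermediate state $Y$, of energy 2. At $E=\omega$, an intermediate energy $m$ gives a factor $-R_m$, and the four signs cancel. Including both white squares, we find
\[
A_5\bigl((1,0),\omega\bigr)=-2\Bigl[\frac2{32}R_6^3\sum_i\gamma_iR_{i+4}+\frac1{64}\sum_{i,l}\gamma_i\gamma_lR_{i+4}R_{l+4}R_{i+l+4}^2\Bigr]=-J.
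\]
All terms have the same sign, so $J>0$. This completes the proof of \eqref{eq:A} and of (b).

\paragraph{Delocalisation.} The function
\[
\lambda\mapsto E((\pi,\pi),\lambda)-E((0,0),\lambda)=8J\lambda^5+O(\lambda^6)
\]
is analytic on a neighbourhood of $[0,1/\sqrt2]$ and does not vanish identically. It thus has finitely many zeros in this interval. For any other $\lambda$, the function $E(\cdot,\lambda)$ is analytic and not constant, so its gradient vanishes only on a null set.

By (a), the part of $K$ below $\omega+\Delta$ is unitarily equivalent to multiplication by this function. It is therefore purely absolutely continuous. By the Riemann--Lebesgue lemma, every state in the band tends weakly to zero under the time evolution. The states that equal $v$ outside a given finite set of cycles form a finite-dimensional space. The weight of this space consequently tends to zero. This proves (c). \hfill$\square$

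\section{Generalisations}

The main open case is $t'=t$. Nothing suggests that $t/\sqrt2$ is a physical threshold, and weights adapted to more configurations should give a larger range. The homogeneous lattice will need a further idea, however. The default weight $1-\lambda$ vanishes there, and with periodic boundaries the crystal on the white squares becomes degenerate with the one on the black squares \cite{Motruk}.

Theorem 3(c) uses only analyticity and $J\neq0$. It extends to any larger interval $[0,\lambda_0]$, $\lambda_0<1$, on which the lowest eigenvalue of every $K(k)$ stays simple and isolated. We expect the set of exceptional values to be empty, but have not proved this.

Finally, the inequality of Lemma 2 does not depend on the length of the cycles or on the hard core. It may therefore be useful for a finite interaction and for the kagom\'e lattice. In these cases the estimates on a single cycle would have to be redone, and the interstitial sites of the kagom\'e lattice would have to be included.

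\end{document}
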